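\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cp}{\mathbb{C}\mathrm{P}^1}
\newcommand{\Tn}{\mathcal{T}_g(\mathfrak{n})}
\newcommand{\MLn}{\mathcal{ML}_g(\mathfrak{n})}
\newcommand{\Pn}{\mathcal{P}_g(\mathfrak{n})}
\newcommand{\Gr}{\widehat{Gr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Meromorphic grafting and the Thurston metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gupta and Mj proved that projective structures with poles of order at least three are parametrized by crowned hyperbolic surfaces and measured laminations on them. We give a simpler proof, based on the Thurston metric. The Kraus--Nehari inequality bounds the Schwarzian derivative by this metric, so a length--area estimate shows that a grafted crown is a pole. One elementary integral equation gives the converse, and continuity follows from Montel's theorem. The proof uses neither the theory of Stokes sectors, nor rational approximation, nor a parametrization of the space of laminations.
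\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A complex projective structure on a closed oriented surface of genus $g\geq 2$ has two descriptions. Analytically, it is a complex structure together with a holomorphic quadratic differential $q$, and its charts are ratios of solutions of
\begin{equation}\label{schw}
u''+\tfrac12\, q\,u=0 .
\end{equation}
Geometrically, it is a hyperbolic surface grafted along a measured lamination. Thurston showed that the second description is unique, and that the grafting map $\mathcal{T}_g\times\mathcal{ML}_g\to\mathcal{P}_g$ is a homeomorphism (see \cite{KT}, \cite{KP}).

Allegretti and Bridgeland \cite{AB} studied the structures that arise when $q$ has poles. Let $\Pn$ be the space of marked structures of genus $g$ whose poles have orders $\mathfrak{n}=(n_1,\ldots,n_k)$. On the geometric side, a pole of order $n\geq3$ should correspond to a \textit{crown}, that is, a cycle of $n-2$ complete boundary geodesics, each asymptotic to the next. Let $\Tn$ be the space of marked hyperbolic surfaces with such crowns. Let $\MLn$ be the space of measured laminations on them, where the boundary geodesics always have infinite weight. These spaces are defined in \S3.

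The purpose of this article is to give a simpler proof of the main theorem of Gupta and Mj \cite{GM}:

\begin{thm}[Meromorphic grafting theorem]\label{main}
Let $g\geq0$ and $k\geq1$ satisfy $2g+k>2$, and let $n_i\geq 3$ for $1\leq i\leq k$. Then every $P\in\Pn$ is the grafting of exactly one pair $(X,\lambda)\in\Tn\times\MLn$, and grafting defines a homeomorphism
\[
\Gr:\Tn\times\MLn\to\Pn .
\]
\end{thm}

As in \cite{GM}, the starting point is the construction of Thurston and Kulkarni--Pinkall (Theorem \ref{KP}), which presents a simply connected projective surface as the grafting of \textit{some} convex set. It says nothing about poles, crowns or continuity, and this leaves three things to prove.

\smallskip

\textit{A grafted crown is a pole.} In \cite{GM} this is shown by a quasiconformal comparison with the exponential map, followed by an adaptation of Nevanlinna's rational approximation. We use instead the pointwise bound $|q|\leq\frac32\rho^2$, where $\rho$ is the Thurston metric. A grafted crown has quadratic area growth, and a single length--area estimate then shows both that the end is a puncture and that $q$ is meromorphic there (\S4.2).

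\textit{A pole is a grafted crown.} In \cite{GM} this rests on the asymptotic theory of linear systems in overlapping Stokes sectors. We need only a contraction argument in one half-plane (\S4.1). Neighboring half-planes give asymptotic geodesics because they lie a bounded Thurston distance apart (\S4.3). No asymptotic values have to be matched.

\textit{The bijection is a homeomorphism.} In \cite{GM} the space $\MLn$ is first shown to be a cell, by parametrizing laminations on crowns and splicing them to laminations on the rest of the surface. We need only that $\Tn\times\MLn$ \textit{embeds} in a Euclidean space of the dimension of $\Pn$, and one triangulation provides this (\S3.3). We prove the required continuity directly in \S4.4. That $\MLn$ is a cell is then a consequence.

\smallskip

The outline, including the interpretation of half-planes as infinite lunes and the use of invariance of domain, is that of \cite{GM}. Ghosh and Gupta \cite{GG} extended the theorem to poles of lower order, relying on \cite{GM} at the poles considered here. Several of our tools also have precedents. The Kraus--Nehari inequality is applied on round disks, to compare the Schwarzian with the Thurston metric, in work of Anderson and of Bridgeman--Brock--Bromberg (see \cite[\S2]{BBB}). Deducing meromorphy from the growth of a complete metric follows the pattern of the Huber--Osserman theorem on minimal surfaces \cite[\S9]{Oss}; see \cite{SWX} for a recent instance involving cubic differentials. Lemma \ref{LG} is a case of the Liouville--Green approximation (see \cite{Hille}), and Lemma \ref{local} is a variant of a bending estimate of Epstein--Marden \cite{EM}. Continuity results for Thurston's construction appear in \cite{Smith} and \cite{Baba1}.

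\section{Background}

\subsection{Projective structures and the Schwarzian derivative}

A projective structure on a surface $P$ is given by a locally injective developing map $f:\widetilde P\to\cp$ that is equivariant under a representation of $\pi_1(P)$ in $\mathrm{PSL}_2(\C)$. We write $\{f,w\}$ for the Schwarzian derivative of $f$ in a coordinate $w$. It vanishes exactly for M\"obius maps, and
\begin{equation}\label{chain}
\{f,\zeta\}=\{f,w\}\Big(\frac{dw}{d\zeta}\Big)^2+\{w,\zeta\},\qquad \{e^\zeta,\zeta\}=-\tfrac12 .
\end{equation}
If $q=\{f,w\}$, then the ratio of any two independent solutions of \eqref{schw} is a M\"obius image of $f$.

We use four classical facts (see \cite{Neh} and \cite[Chapter III]{Ahl}). In the first three, $\phi$ is defined on a disk of radius $r$ about $w_0$.
\begin{itemize}
\item \textit{Kraus:} if $\phi$ is univalent, then $|\{\phi,w\}|\leq 6/r^2$ at $w_0$.
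\item \textit{Nehari:} if $|\{\phi,w\}|\leq 2/r^2$ throughout the disk, then $\phi$ is univalent.
\item \textit{Koebe:} if $\phi$ is univalent and omits $\infty$, then its image contains the disk of radius $r|\phi'(w_0)|/4$ about $\phi(w_0)$.
\item \textit{Gr\"otzsch:} the extremal distance from the unit circle to a path joining $z_0$ to $\infty$ in $\{|z|>1\}$ is at most $\frac1{2\pi}\log (4|z_0|)$.
\end{itemize}

\subsection{Grafting}

We identify $\HH^2$ both with a round disk in $\cp$ and with the plane that this disk spans in $\HH^3$. Let $Y\subset\HH^2$ be a convex set with non-empty interior, bounded by complete geodesics, and let $\mu$ be a measured geodesic lamination of its interior. A boundary geodesic is to be included in $Y$ exactly when transverse arcs ending on it have finite measure. It is then called a \textit{side}, and is given weight $\infty$.

Grafting $(Y,\mu)$ replaces each leaf of weight $\theta$ by the \textit{lune} $\{0\leq\Im\zeta\leq\theta\}$, and attaches the \textit{infinite lune} $\{\Im \zeta\geq0\}$ to each side. Lunes are developed by $e^\zeta$, up to a M\"obius map. A general $\mu$ is treated as a limit of finite laminations. The result is a projective surface $Gr(Y,\mu)$ with a \textit{collapsing map} $\kappa$ onto $Y$, which on a lune is the projection to the arclength parameter $\Re\zeta$. The developing map is
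\[
f(x)=B(x)\,\kappa(x),
\]
where $B(x)\in \mathrm{PSL}_2(\C)$ is the \textit{bending cocycle}. This is the ordered product of the rotations about the leaves crossed on the way from a basepoint to $x$, the angles being given by the transverse measure. Here a lune is regarded as foliated by horizontal lines with transverse measure $|d\Im\zeta|$, so it may be crossed in part.

The grafted surface carries two pseudometrics:
\begin{align*}
h(x,y)&=\text{the hyperbolic distance from $\kappa(x)$ to $\kappa(y)$},\\
b(x,y)&=\text{the transverse measure of the leaves separating $x$ from $y$}.
\end{align*}
Lifting the segment from $\kappa(x)$ to $\kappa(y)$, and moving vertically across lunes, gives a path from $x$ to $y$ along which both $h$ and $b$ are additive. We call it a \textit{straight path}.

\subsection{Thurston's construction}

A \textit{round disk} in $\widetilde P$ is an open set that $f$ maps homeomorphically onto a round disk in $\cp$. Its \textit{ideal points} are the points of its circle at infinity that do not lie in $\widetilde P$. Its \textit{core} is their convex hull in its Poincar\'e metric, normalized to have curvature $-1$.

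The following is the background on grafting that we assume. See \cite{KP}, in particular Theorems 4.4 and 10.6, and the accounts in \cite[\S2.5]{BB} and \cite{Baba2}.

\begin{thm}[Thurston, Kulkarni--Pinkall]\label{KP}
Let $\widetilde P$ be a projective surface that is conformally a disk.
\begin{itemize}
\item[(a)] $\widetilde P$ is isomorphic to $Gr(Y,\mu)$ for a pair $(Y,\mu)$ that is unique up to isometry. If $\widetilde P$ covers $P$, the deck group acts on $(Y,\mu)$ as a Fuchsian group $\Gamma$, and $\kappa$ descends to a map homotopic to an orientation-preserving homeomorphism from $P$ to the interior of $Y/\Gamma$.
\item[(b)] Among the round disks containing a point $x$, exactly one, $D_x$, has the smallest Poincar\'e density at $x$. It is the round disk whose core contains $x$, and $f(D_x)=B(x)\HH^2$. An embedded strip or half-plane $\{\theta_1<\Im\zeta<\theta_2\}$, developed by $e^\zeta$, is part of a lune if its horizontal lines are cores.
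\item[(c)] These smallest densities define a complete conformal metric $\rho$, the \emph{Thurston metric}. It is hyperbolic off the lamination and equals $|d\zeta|$ on lunes. Its distance function satisfies $\max(h,b)\leq d_\rho\leq h+b$.
\end{itemize}
\end{thm}

We shall need to read $h$ and $b$ off the disks $D_x$. Let $v(x)$ be the unit vector in $\HH^3$ that is based on the plane spanned by $f(D_x)$, is normal to that plane, and points at $f(x)$. Let $\hat h(x,y)$ be the distance between the basepoints of $v(x)$ and $v(y)$. Let $\hat b(x,y)$ be the angle between the two vectors after parallel transport along the segment joining their basepoints.

\begin{lem}\label{local}
If $\epsilon=h(x,y)+b(x,y)\leq1$, then $\hat h(x,y)=h(x,y)+O(\epsilon^2)$ and $\hat b(x,y)=b(x,y)+O(\epsilon^2)$, with universal constants.
\end{lem}

\begin{proof}
Normalize so that $B(x)$ is the identity, and write $o=\kappa(x)$. If $\mathbf n$ is the unit normal field of $\HH^2$, then $v(x)=\mathbf n(o)$ and $v(y)=B(y)\,\mathbf n(\kappa(y))$.

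The map $B(y)$ is a limit of products of rotations of total angle $b$. Their axes are disjoint, are coherently oriented, and pass within $h$ of $o$. Describe an axis by its signed distance $p$ from $o$ and its normal direction $\alpha$ at $o$. Any two of these axes satisfy
\[
\cosh p\cosh p'\cos(\alpha-\alpha')-\sinh p\sinh p'\geq1,
\]
so $\alpha-\alpha'=O(h)$. Thus their infinitesimal generators are all within $O(h)$ of that of a single geodesic of $\HH^2$ through $o$. It follows that $B(y)=B_0+O(\epsilon^2)$, where $B_0$ is the rotation by $b$ about this geodesic.

Now $B_0$ fixes $o$ and turns $\mathbf n(o)$ through the angle $b$, and $\mathbf n$ is parallel along $\HH^2$. So with $B_0$ in place of $B(y)$ we would have $\hat h=h$ and $\hat b=b$ exactly. The replacement changes each by $O(\epsilon^2)$.
\end{proof}

\section{Meromorphic projective structures and crowned surfaces}

Put $m_i=n_i-2$ and
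\[
\chi=6g-6+\sum_{i=1}^k(n_i+1)=6g-6+3k+\sum_{i=1}^k m_i .
\]
Let $S$ be a compact oriented surface of genus $g$ with $k$ boundary circles, and let $M$ consist of $m_i$ points on the $i$-th circle, for each $i$. Write $\widetilde M$ for the set of their lifts to the universal cover.

\subsection{Meromorphic projective structures}

Let $P$ be a projective surface with non-abelian fundamental group. Uniformize $\widetilde P$ by the unit disk $\D$, with coordinate $w$. Then
\[
q=\{f,w\}\,dw^2
\]
descends to $P$. We call $P$ \textit{meromorphic} if it is conformally a compact Riemann surface with finitely many punctures, and $q$ has a pole of order at least three at each of them. One may equally measure $q$ against a projective structure on the compact surface, as in \cite{AB} and \cite{GM}. This changes $q$ by a differential with double poles, so it affects neither the orders nor the leading terms.

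A pole of order $n$ has $n-2$ \textit{horizontal directions}, along which the leading term of $q$ is positive. A \textit{marking} of $P$ is an isotopy class of orientation-preserving homeomorphisms from $S$ to the real blow-up of the poles, taking $M$ onto the horizontal directions. Equivalently, it is a marking of the punctured surface, together with an equivariant labeling of the lifted directions by $\widetilde M$ that respects the boundary components and their order. In particular, Dehn twists about the boundary change the marking.

The marked structures with poles of orders $\mathfrak n$ form the space $\Pn$. By Riemann--Roch, the differentials with poles of orders at most $n_i$ form a vector bundle of rank $3g-3+\sum n_i$ over the Teichm\"uller space of the punctured surface, which has complex dimension $3g-3+k$. The space $\Pn$ is a covering of the open subset where the orders are exactly $n_i$. It is therefore a manifold of real dimension $2\chi$ (see \cite[Proposition 8.2]{AB}).

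If $P_\nu\to P$ in $\Pn$, the uniformizations can be chosen so that the marked Fuchsian groups and the labeled directions converge, and $q_\nu\to q$ locally uniformly on $\D$. By \eqref{schw}, the developing maps can then be chosen to converge locally uniformly too.

\subsection{Crowned surfaces and measured laminations}

A \textit{crowned surface} $X$ is a complete hyperbolic surface of finite area with geodesic boundary, each of whose boundary geodesics is bi-infinite and each of whose ends is a spike between two asymptotic boundary geodesics. Adding a \textit{tip} to each spike gives a compact surface. Each boundary circle of this surface is a \textit{crown}, a cycle of sides and tips.

A marking of $X$ is an isotopy class of orientation-preserving homeomorphisms from $S$ to this compact surface that put one point of $M$ on each side. It labels the sides of $\widetilde X$ as $s(a)$, for $a\in\widetilde M$, and has the same equivalent description as in \S3.1. (One may label tips instead, by pairing each tip with the preceding side.) The marked crowned surfaces form the space $\Tn$.

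An element of $\MLn$ consists of a compactly supported measured lamination and finitely many weighted geodesics between tips, all disjoint, together with the sides, which have infinite weight. As usual, it does not depend on the choice of $X$.

Both spaces carry their usual topologies. Convergence means convergence of the lengths, respectively the intersection numbers, of closed curves and of arcs joining sides. The sides themselves are not counted in intersection numbers.

\subsection{Coordinates}

Fix a triangulation of $S$ with vertex set $M$. By Euler's formula it has $\chi$ interior edges. For $a,a'\in\widetilde M$, let $I(a,a')$ be the measure of the leaves of $\widetilde\lambda$ that separate $s(a)$ from $s(a')$.

Lift an interior edge $e$ to the diagonal $a_1a_3$ of a quadrilateral $a_1a_2a_3a_4$ made of two triangles. Let $\ell_e(X)$ be the distance from $s(a_1)$ to $s(a_3)$, and put
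\begin{equation}\label{shear}
t_e(\lambda)=I(a_1,a_2)-I(a_2,a_3)+I(a_3,a_4)-I(a_4,a_1).
\end{equation}
These are standard length and shear coordinates (compare \cite{FG}). We need only the following.

\begin{lem}\label{coord}
The map $(\ell,t):\Tn\times\MLn\to\R^{2\chi}$ is a topological embedding.
\end{lem}

\begin{proof}
Realize the interior edges by common perpendiculars of sides. They cut $X$ into right-angled hexagons, in which each boundary edge of the triangulation has degenerated to a tip. Such a hexagon is determined, continuously, by the lengths of its three alternate edges. Hence $\ell$ determines $X$ continuously.

A leaf that meets a hexagon cuts off one of its three corners, meaning that it separates one of the three sides of $\widetilde X$ that bound the hexagon from the other two. In the triangle $aa'a''$, the leaves cutting off $a$ have measure
\[
\tfrac12\big(I(a,a')+I(a,a'')-I(a',a'')\big).
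\]
These \textit{corner weights} are the weights of $\lambda$ on the train track with stops dual to the triangulation. As for any train track (see \cite{PH}), they determine $\lambda$ continuously: matching strands in order across each edge recovers the measure of the leaves that traverse any given sequence of hexagons.

It remains to recover the corner weights from $t$. The corners at a vertex $a$ form a finite fan, and the weights of the two corners adjacent along $e$ differ by $\pm t_e/2$. On an edge issuing from $a$, the leaves cutting off either adjacent corner form an initial segment. So the leaves cutting off all the corners at $a$ have measure equal to the least weight in the fan. Such a leaf would join the two tips of $s(a)$, and so would be $s(a)$ itself. The least weight is therefore zero, and the corner weights are continuous functions of $t$.
\end{proof}

\section{Proof of Theorem 1.1}

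\subsection{The Schwarzian equation in a half-plane}

\begin{lem}\label{LG}
Let $R\geq200$, and let $f$ be locally univalent on $\{\Im\xi>R\}$, with $|\{f,\xi\}+\frac12|\leq24/|\xi|^2$. Then some M\"obius image of $f$ equals $e^\zeta$, where $\zeta$ is holomorphic and $|\zeta-\xi|<1$. Moreover, $\zeta$ takes each value in $\{\Im\zeta>R+1\}$ exactly once.
\end{lem}

\begin{proof}
Write $-\frac12\{f,\xi\}=\frac14+\varepsilon(\xi)$. The integral of $|\varepsilon|$ along any horizontal line is at most $12\pi/R<\frac15$. By the contraction principle, the equations
\[
\psi_\pm(\xi)=1+\int_0^\infty(1-e^{-s})\,\varepsilon(\xi\mp s)\,\psi_\pm(\xi\mp s)\,ds
\]
have bounded holomorphic solutions, and $|\psi_\pm-1|\leq\frac14$. Differentiating gives $\psi_\pm''\pm\psi_\pm'=\varepsilon\psi_\pm$, so the functions $e^{\pm\xi/2}\psi_\pm$ solve \eqref{schw}. Their ratio is $e^\zeta$, where $\zeta=\xi+\log\psi_+-\log\psi_-$, and $|\zeta-\xi|\leq2\log\frac43<1$. The last assertion is Rouch\'e's theorem on disks of radius one.
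\end{proof}

\subsection{Grafted crowns are poles}

\begin{prop}\label{forward}
If $(X,\lambda)\in\Tn\times\MLn$, then the projective surface $P$ obtained by grafting $X$ along $\lambda$ is meromorphic.
\end{prop}

\begin{proof}
Let $\phi:\D\to D_x\subset\D$ be a Riemann map with $\phi(0)=x$. Since $f\circ\phi$ is M\"obius, \eqref{chain} and Kraus's inequality give $|\{f,w\}(x)|\,|\phi'(0)|^2\leq6$. As $\rho(x)=2/|\phi'(0)|$, we obtain
\begin{equation}\label{bound}
|q|\leq\tfrac32\rho^2 \quad\text{on } P.
\end{equation}

Let $K\subset X$ be the compact set left after cutting off the spikes along horocycles. Choose these so far out that only the finitely many leaves running to the tips cross them. Let $\eta$ be the height $\Im\zeta$ on the infinite lunes, extended by zero, and put
\[
\delta(x)=1+d_X(\kappa(x),K)+\eta(x).
\]
This function is proper on $P$ and is $2$-Lipschitz for $\rho$.

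Each crown gives an annular component $E$ of $\{\delta>1\}$. It is made of finitely many Euclidean half-planes, Euclidean half-strips and hyperbolic spikes. Two things are clear from this description. First,
\begin{equation}\label{area}
\operatorname{Area}_\rho\big(E\cap\{\delta\leq R\}\big)=O(R^2).
\end{equation}
Second, from any point of $E$ one can go to infinity without decreasing $\delta$, by moving up a half-plane or out along a spike.

Identify $E$ conformally with $\{1<|z|<r\}$, where $r\leq\infty$ and $|z|=1$ corresponds to $\delta=1$. For $R\geq2$, consider the curves in $E$ from $|z|=1$ to $\{\delta\geq R\}$. In the metric $\rho/\delta$ on $E\cap\{\delta<R\}$, each has length at least $\frac12\log R$. The area of this metric is $O(\log R)$, by \eqref{area} and a dyadic decomposition. So these curves have extremal length at least $c\log R$, for a constant $c>0$.

Every curve crossing $E$ contains one of them. Hence $\frac1{2\pi}\log r\geq c\log R$ for all $R$, so $r=\infty$ and the end is a puncture. Next, if $\delta(z_0)=R\geq2$, then $z_0$ is joined to $\infty$ within $\{\delta\geq R\}$. Gr\"otzsch's inequality gives $c\log R\leq\frac1{2\pi}\log(4|z_0|)$. Thus $\delta=O(|z|^N)$ for some $N$, and by \eqref{bound} and \eqref{area},
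\[
\int_{1<|z|<T}|q|=O(T^{2N}).
\]
By the mean value inequality, $q/dz^2$ has polynomial growth. So $q$ is meromorphic at the puncture.

Finally, consider a half-plane $\{\Im\zeta>0\}$ in $E$. The functions $w$ (on a lift) and $z$ are univalent there, and $z$ omits $0$. The inequalities of Kraus and Koebe give
\[
\Big|\frac{q}{d\zeta^2}+\frac12\Big|=|\{w,\zeta\}|\leq\frac6{(\Im\zeta)^2},\qquad \Big|\frac{dz}{z}\Big|\leq\frac{4\,|d\zeta|}{\Im\zeta}.
\]
So $|q|/|dz/z|^2\to\infty$ as $\Im\zeta\to\infty$, and the pole has order at least three.
\end{proof}

\subsection{Poles are grafted crowns}

Let $P\in\Pn$, and let $(Y,\mu)$ and $\Gamma$ be given by Theorem \ref{KP}. A lifted horizontal direction is represented by a geodesic ray of $\D$ that runs to a lift of the pole.

\begin{prop}\label{inverse}
With this notation:
\begin{itemize}
\item[(i)] The ray of each lifted direction $a$ eventually lies in the infinite lune over a side $s(a)$ of $Y$.
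\item[(ii)] $X=Y/\Gamma$ is a crowned surface. The map $s$ is an equivariant, order-preserving bijection from the lifted directions to the sides of $Y$. With the marking transferred by $s$, we have $X\in\Tn$, and $\mu$ descends to an element of $\MLn$.
\item[(iii)] Suppose that $P_\nu\to P$, with uniformizations as in \S3.1. For each $a\in\widetilde M$ there is a non-empty open set $U_a\subset\D$ that lies in the lune labeled $a$, both for $P$ and for $P_\nu$ when $\nu$ is large.
\end{itemize}
\end{prop}

\begin{proof}
\textit{Step 1: A natural coordinate.}
Let $a^-$ and $a^+$ be consecutive lifted directions at a pole of order $m+2$. Choose a M\"obius coordinate $\sigma$ in which $\D$ is a right half-plane and the loop around the pole acts by $\sigma\mapsto\sigma+m\pi i$. Then $z=e^{2\sigma/m}$ is a coordinate about the pole $z=\infty$. After translating $\sigma$, we have
\begin{equation}\label{normal}
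q=-\tfrac12\,e^{2\sigma}\big(1+O(1/z)\big)\,d\sigma^2 .
\end{equation}
The lifted directions are now the lines $\Im\sigma\in\frac\pi2+\pi\Z$, and we may assume that $a^\pm$ is $\Im\sigma=\pm\frac\pi2$.

Let $\xi=\int\sqrt{-2q}$, where the root is asymptotic to $e^\sigma d\sigma$ and $\xi(\sigma_0)=e^{\sigma_0}$ at some large real $\sigma_0$. Then $\log\xi=\sigma+o(1)$ as $\Re\sigma\to\infty$, uniformly for $|\Im\sigma|\leq3\pi$. By Rouch\'e's theorem there is $R\geq200$ such that $\sigma$ is a univalent function of $\log\xi$ on the region $|\xi|>R/2$, $|\arg\xi|<2\pi$, with $|\sigma-\log\xi|<1$ there. Since $q=-\frac12d\xi^2$, equation \eqref{chain} and Kraus's inequality on disks of radius $|\xi|/2$ give
\begin{equation}\label{near}
\big|\{f,\xi\}+\tfrac12\big|=|\{\sigma,\xi\}|\leq\frac{24}{|\xi|^2}\qquad\text{for } |\xi|>R,\ |\arg\xi|<\pi .
\end{equation}

\smallskip

\textit{Step 2: Each direction gives a side.}
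Lemma \ref{LG} embeds the half-plane $\{\Im\zeta>R+1\}$, developed by $e^\zeta$, in $\{\Im\xi>R\}$. For $\theta>R+3$, the strip $|\Im\zeta-\theta|<\frac\pi2$ is a round disk. Its two boundary lines lie in $\D$, while its two ends run out to the pole. So it has exactly two ideal points, and its core is the line $\Im\zeta=\theta$.

By Theorem \ref{KP}(b), the half-plane $\{\Im\zeta>R+3\}$ is the part of an infinite lune above some height. It contains $\{\Im\xi>R+4\}$, and the ray $a^+$ climbs to infinite height in it. This proves (i). The same argument applies to $a^-$, with $-\xi$ in place of $\xi$.

The map $s$ is equivariant by its definition. It is also injective. Indeed, if $s(a)=s(a^+)$, then the ray $a$ eventually lies in the half-plane just found, and hence in the half-strip $|\Im\sigma-\frac\pi2|<\pi$, $\Re\sigma>\log R-1$. Only $a=a^+$ does so.

\smallskip

\textit{Step 3: Consecutive sides are asymptotic.}
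For large $T>0$, the segment $\Re\xi=T$, $|\Im\xi|\leq R+5$ joins the lunes over $s(a^-)$ and $s(a^+)$. By \eqref{near} and Nehari's criterion, $f$ is univalent on the unit disk about each of its points. Sending an omitted value to $\infty$ and applying Koebe's theorem, we find a round disk showing that $\rho\leq8|d\xi|$ at that point. So the segments have bounded Thurston length.

By Theorem \ref{KP}(c), the images of their endpoints under $\kappa$ stay a bounded distance apart. As $T\to\infty$, these images run out ends of $s(a^-)$ and $s(a^+)$, because $|\zeta-\xi|<1$. Hence the two sides share an ideal endpoint.

\smallskip

\textit{Step 4: The quotient.}
At most two sides of the convex set $Y$ end at any ideal point. So the directions at a lift of the $i$-th pole give a bi-infinite chain of sides, which the loop around the pole shifts by $m_i$. As $s$ is injective and equivariant, the chain projects to a crown of $X$ with $m_i$ sides, and different poles give different crowns.

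Each crown, with its tips added, is a circle closing off one end of the interior of $X$. By Theorem \ref{KP}(a) this interior is homeomorphic to $P$, so it has only $k$ ends. Therefore $X$ becomes compact when these tips are added, and it has no other boundary. Thus $X$ is a crowned surface, and $s$ is a bijection that transfers the marking.

Doubling $X$ along its sides turns $\mu$ into a measured lamination on a complete surface of finite area. A geodesic lamination on such a surface consists of a compact part and finitely many isolated leaves, each end of which either spirals onto the compact part or runs up a cusp \cite[Theorem I.4.2.8]{CEG}. A spiraling leaf would give infinite measure to a compact transversal. So $\mu$ descends to an element of $\MLn$, which completes (ii).

\smallskip

\textit{Step 5: Uniformity.}
If $P_\nu\to P$, then the coordinates $\sigma_\nu$ converge to $\sigma$. The error terms in \eqref{normal} are holomorphic on a fixed disk about $z=\infty$, so they converge uniformly by the maximum principle. Hence the same $\sigma_0$ and $R$ serve for all large $\nu$, and $\xi_\nu\to\xi$ locally uniformly. By Step 2, any small disk in $\{\Im\xi>R+5\}$ can be taken as $U_{a^+}$. This proves (iii).
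\end{proof}

\subsection{Continuity}

\begin{lem}\label{cont}
Let $f_\nu,f:\D\to\cp$ be locally univalent, with $f_\nu\to f$ locally uniformly. Then the associated pseudometrics converge pointwise: $h_\nu\to h$ and $b_\nu\to b$.
\end{lem}

\begin{proof}
We first show that $\rho_\nu\to\rho$ and $v_\nu\to v$ locally uniformly. Let $x_\nu\to x$ in $\D$. Let $\phi_\nu$ and $\phi$ be the Riemann maps onto the extremal disks at $x_\nu$ and $x$, for $f_\nu$ and $f$ respectively, centered at these points and with positive derivative at $0$.

For $r<1$ and large $\nu$, the round disk $f(\phi(r\D))$ lifts under $f_\nu$ to a round disk converging to $\phi(r\D)$. By extremality, $\liminf\phi_\nu'(0)\geq\phi'(0)$. By Montel's theorem, any subsequence of $\phi_\nu$ has a further subsequence converging to some $\psi:\D\to\D$, with $\psi(0)=x$ and $\psi'(0)\geq\phi'(0)$. The map $f\circ\psi$ is a non-constant limit of M\"obius maps, so $\psi(\D)$ is a round disk. The uniqueness in Theorem \ref{KP}(b) forces $\psi=\phi$.

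Hence $\phi_\nu\to\phi$, and the M\"obius maps $f_\nu\circ\phi_\nu$ converge to $f\circ\phi$. So $\rho_\nu(x_\nu)\to\rho(x)$ and $v_\nu(x_\nu)\to v(x)$, as claimed. In particular, $\hat h_\nu\to\hat h$ and $\hat b_\nu\to\hat b$ locally uniformly.

Now fix $x,y\in\D$. By Theorem \ref{KP}(c), the numbers $(h_\nu+b_\nu)(x,y)$ and $(h+b)(x,y)$ have a common bound $L$. By the Schwarz lemma, every Thurston metric is at least the Poincar\'e metric of $\D$. So for each of these structures, the straight path from $x$ to $y$ lies in the closed Poincar\'e ball of radius $L$ about $x$, and it can be cut into $N$ steps whose endpoints are within Poincar\'e distance $L/N$.

On that ball the metrics $\rho_\nu$ and $\rho$ are uniformly bounded. So for large $N$, Lemma \ref{local} applies to any such step $(p,p')$, in every one of the structures. It gives
\[
|h_\nu(p,p')-h(p,p')|\leq C/N^2+\epsilon_\nu ,
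\]
where $C$ is independent of $N$ and $\nu$, and $\epsilon_\nu\to0$ is independent of the step.

Sum this along the straight path of $f$, using additivity for $h$ and the triangle inequality for $h_\nu$. Then sum along the straight path of $f_\nu$, with the roles reversed. The two inequalities give
\[
|h_\nu(x,y)-h(x,y)|\leq C/N+N\epsilon_\nu .
\]
Let $\nu\to\infty$, and then $N\to\infty$. The same argument applies to $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{forward}, the grafting of a pair $(X,\lambda)$ is meromorphic. Apply Proposition \ref{inverse} to it, with whatever pole orders it has. By the uniqueness in Theorem \ref{KP}(a), this returns $(X,\lambda)$. So the $i$-th pole has order $m_i+2=n_i$, and each horizontal direction is marked by the side over which it runs. This defines $\Gr$, and Proposition \ref{inverse} provides a two-sided inverse
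\[
\Theta:\Pn\to\Tn\times\MLn .
\]

We claim that $(\ell,t)\circ\Theta$ is continuous. Let $P_\nu\to P$, and let $a_1a_2a_3a_4$ be the quadrilateral of an edge $e$, as in \S3.3. Choose points $x_j,x_j'\in U_{a_j}$ with $h(x_j,x_j')>0$.

By Lemma \ref{cont}, the mutual distances of the images of $x_1,x_1',x_3,x_3'$ under $\kappa_\nu$ converge to those of their images under $\kappa$. So, up to isometries of $\HH^2$, these four points converge. The sides labeled $a_1$ and $a_3$ are the geodesics through them, so these sides converge as well. Hence $\ell_e$ converges.

For $P$, and for $P_\nu$ when $\nu$ is large, we have
\[
b(x_j,x_l)=\eta(x_j)+I(a_j,a_l)+\eta(x_l)\qquad (j\neq l),
\]
where $\eta$ is the height in the infinite lunes. The heights cancel in \eqref{shear}, leaving
\[
t_e=b(x_1,x_2)-b(x_2,x_3)+b(x_3,x_4)-b(x_4,x_1).
\]
So $t_e$ also converges, by Lemma \ref{cont}. This proves the claim.

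Thus $(\ell,t)\circ\Theta$ is a continuous injection of the $2\chi$-dimensional manifold $\Pn$ into $\R^{2\chi}$. By invariance of domain, it is an open embedding. Since $(\ell,t)$ is an embedding by Lemma \ref{coord}, the bijection $\Theta$ is a homeomorphism, and so is $\Gr$.
\end{proof}

\noindent\textit{Remark.} The proof shows that $t(\MLn)$ is open in $\R^\chi$. This set contains $0$ and is invariant under positive scaling, so it is all of $\R^\chi$. We thus recover the homeomorphism $\MLn\cong\R^\chi$ of \cite{GM} as a consequence of the theorem.

\begin{thebibliography}{CEG87}

\bibitem[Ahl06]{Ahl}
L.~V. Ahlfors, \textit{Lectures on quasiconformal mappings}, second ed., Amer. Math. Soc., 2006.

\bibitem[AB20]{AB}
D.~G.~L. Allegretti and T.~Bridgeland, \textit{The monodromy of meromorphic projective structures}, Trans. Amer. Math. Soc. \textbf{373} (2020), 6321--6367.

\bibitem[Bab17]{Baba1}
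S.~Baba, \textit{$2\pi$-grafting and complex projective structures with generic holonomy}, Geom. Funct. Anal. \textbf{27} (2017); arXiv:1307.2310.

\bibitem[Bab19]{Baba2}
S.~Baba, \textit{On Thurston's parameterization of $\mathbb{C}\mathrm{P}^1$-structures}, arXiv:1904.00588.

\bibitem[BB09]{BB}
R.~Benedetti and F.~Bonsante, \textit{Canonical Wick rotations in 3-dimensional gravity}, Mem. Amer. Math. Soc. \textbf{198} (2009); arXiv:math/0508485.

\bibitem[BBB19]{BBB}
M.~Bridgeman, J.~Brock and K.~Bromberg, \textit{Schwarzian derivatives, projective structures, and the Weil--Petersson gradient flow for renormalized volume}, Duke Math. J. \textbf{168} (2019); arXiv:1704.06021.

\bibitem[CEG87]{CEG}
R.~D. Canary, D.~B.~A. Epstein and P.~Green, \textit{Notes on notes of Thurston}, London Math. Soc. Lecture Note Ser. \textbf{111}, Cambridge Univ. Press, 1987, 3--92.

\bibitem[EM87]{EM}
D.~B.~A. Epstein and A.~Marden, \textit{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, London Math. Soc. Lecture Note Ser. \textbf{111}, Cambridge Univ. Press, 1987, 113--253.

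\bibitem[FG07]{FG}
V.~V. Fock and A.~B. Goncharov, \textit{Dual Teichm\"uller and lamination spaces}, Handbook of Teichm\"uller theory, Vol.~I, Eur. Math. Soc., 2007.

\bibitem[GG25]{GG}
S.~Ghosh and S.~Gupta, \textit{Meromorphic projective structures: signed spaces, grafting and monodromy}, Algebr. Geom. Topol. \textbf{25} (2025), 4787--4826.

\bibitem[GM21]{GM}
S.~Gupta and M.~Mj, \textit{Meromorphic projective structures, grafting and the monodromy map}, Adv. Math. \textbf{383} (2021); arXiv:1904.03804.

\bibitem[Hil76]{Hille}
E.~Hille, \textit{Ordinary differential equations in the complex domain}, Wiley, 1976.

\bibitem[KT92]{KT}
Y.~Kamishima and S.~P. Tan, \textit{Deformation spaces on geometric structures}, Aspects of low-dimensional manifolds, Adv. Stud. Pure Math. \textbf{20}, 1992, 263--299.

\bibitem[KP94]{KP}
R.~S. Kulkarni and U.~Pinkall, \textit{A canonical metric for M\"obius structures and its applications}, Math. Z. \textbf{216} (1994), 89--129.

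\bibitem[Neh49]{Neh}
Z.~Nehari, \textit{The Schwarzian derivative and schlicht functions}, Bull. Amer. Math. Soc. \textbf{55} (1949), 545--551.

\bibitem[Oss86]{Oss}
R.~Osserman, \textit{A survey of minimal surfaces}, second ed., Dover, 1986.

\bibitem[PH92]{PH}
R.~C. Penner and J.~L. Harer, \textit{Combinatorics of train tracks}, Ann. of Math. Stud. \textbf{125}, Princeton Univ. Press, 1992.

\bibitem[SWX26]{SWX}
Y.~Shi, K.~Wang and B.~Xu, \textit{Polynomial area growth for special K\"ahler metrics}, arXiv:2609.32087.

\bibitem[Smi11]{Smith}
G.~Smith, \textit{Moduli of flat conformal structures of hyperbolic type}, Geom. Dedicata \textbf{154} (2011).

\end{thebibliography}

\end{document}
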